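# Euclid's Algorithm and Dual Network Problems with Several Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

Dual network problems ask to minimise a linear function subject to difference constraints, where each variable must be a multiple of a prescribed *capacity*. They contain several basic mixed-integer models. Recently, Zambelli gave a polynomial-time algorithm for two capacities of which one divides the other. We determine the complexity of the problem for two arbitrary capacities $p$ and $q$, and find that it is governed by the number $\ell$ of divisions that Euclid's algorithm performs on $p$ and $q$. Instances of size $N$ can be solved in time $N^{O(\ell)}$. The problem is NP-hard when $\ell$ is unrestricted, and the exponent $O(\ell)$ is optimal under the Exponential Time Hypothesis. We prove the same matching bounds for a divisibility chain of $\ell$ capacities. With three arbitrary capacities, even deciding feasibility is NP-complete.

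## 1 Introduction

The input of a *dual network problem* is a finite set of variables, a linear cost function, and a list of lower bounds on differences of two variables. The task is to find a cheapest assignment that respects these bounds. Over the reals or the integers this is the dual of a minimum-cost flow problem. In many applications, however, different variables live on different grids: goods come in batches of several sizes, and events are triggered by several clocks. We call the mesh of the grid of a variable its *capacity*.

If the capacities are unrestricted, then feasibility is NP-complete. This follows from the work of Lagarias on simultaneous Diophantine approximation [10], whose instances use one capacity for each number to be approximated. Hochbaum and Naor [6] gave a pseudo-polynomial algorithm.

Polynomial-time algorithms are known in two situations. The first is a restricted constraint graph. The *mixing set*, whose constraint graph is a star, is tractable if the capacities form a divisibility chain [3, 16], and NP-hard in general [5]. The second is the *mixed-integer dual network problem* of Conforti, Di Summa, Eisenbrand and Wolsey [2], where the graph is arbitrary and every variable is either continuous or integer. Its complexity was open from 2009 until Zambelli [15] proved that it can be solved in strongly polynomial time. Up to scaling, this is the case of two capacities $p$ and $q$ with $p \mid q$.

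To our knowledge, the complexity for arbitrary graphs and a bounded number of capacities was not known beyond this case. The smallest unresolved situation is illustrated by the following example.

**Example 1.1.** Two processors have clock periods $p$ and $q$. Each task is assigned to one of them and can start only at a tick of its clock. For some pairs of tasks we are given a minimum or maximum delay between the two starts, and we want to minimise a weighted sum of delays. The two clocks together repeat only after time $\operatorname{lcm}(p,q)$, which may be exponential in the size of the input.

We show that the complexity of this problem depends on the continued fraction of $q/p$. If it has $\ell$ partial quotients, then instances of size $N$ can be solved in time $N^{O(\ell)}$ (Theorem 5.1). Zambelli's setting is $\ell=1$. The case $\ell=2$ covers, for instance, all pairs $p$, $p+1$. The algorithm splits the range of each variable of capacity $q$ into polynomially many intervals, on which the slope $q/p$ can be replaced *exactly* by its last proper convergent. It then selects the intervals by submodular function minimisation. A simpler form of the recursion handles $k$ capacities that form a divisibility chain in time $N^{O(k)}$ (Theorem 4.1).

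In Section 6 we show that these results cannot be improved substantially. *Every* pair of capacities with a long continued fraction can encode vertex cover, so the problem with two capacities is NP-hard. The exponents of both algorithms are optimal up to a constant factor under the Exponential Time Hypothesis (ETH). Moreover, three capacities suffice to make feasibility NP-complete. Section 7 lists the questions that we leave open.

Several ingredients have been used before. Zambelli [15] combines a proximity bound with the submodularity of a value function, and our Section 4 iterates this approach. Bodirsky, Mamino and Viola [1] solve submodular problems over an infinite domain by passing to a finite domain of polynomial size and minimising there; in Section 5 the elements of our finite domain are intervals. Nguyen and Pak [11] use continued fractions with prescribed partial quotients to prove hardness results for short Presburger sentences.

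## 2 Dual Network Problems

We represent a variable that ranges over $\kappa\mathbb Z$ as $\kappa x$, with $x\in\mathbb Z$.

**Definition 2.1.** An *instance* of the dual network problem consists of

- a finite set $V$ of variables;
- for each $v\in V$, a *capacity* $\kappa_v\in\mathbb Z_{>0}$, a cost $c_v\in\mathbb Q$, and integer bounds $L_v\le U_v$;
- a list of inequalities $\kappa_vx_v-\kappa_ux_u\ge b$, with $u\neq v$ and $b\in\mathbb Z$.

A *solution* is a point of the box $X=\{x\in\mathbb Z^V \mid L\le x\le U\}$ that satisfies all the inequalities. The task is to find a solution that minimises $c^\top x$, or to report that there is no solution. The *feasibility problem* only asks whether a solution exists.

Numbers are written in binary. We write $n$ for the number of variables, $m$ for the number of inequalities, and $N$ for the size of the instance. An instance *has $k$ capacities* if the $\kappa_v$ take at most $k$ distinct values. Requiring finite bounds is harmless, by the usual size estimates for solutions of integer programs [13, Chapter 17].

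**Example 2.2.** Continuous variables can be replaced by one additional capacity. Scale the instance so that all capacities, bounds and right-hand sides are integers. Once the discrete variables are fixed, the continuous ones are subject to a totally unimodular system with integer right-hand sides. So we may require them to be integers, that is, give them capacity $1$. In particular, the problem of [2, 15] is the dual network problem with capacities $1$ and $q$.

## 3 Capacities, Penalties and Proximity

### 3.1 Euclid's Algorithm

Let $p\le q$ be positive integers. Put $r_0=q$ and $r_1=p$, and define
$$r_{i-1}=a_ir_i+r_{i+1},\qquad 0\le r_{i+1}<r_i\qquad(1\le i\le \ell),$$
where $\ell$ is determined by $r_{\ell+1}=0$. We call $\ell$ the *Euclidean length* of $(p,q)$. It does not change when $p$ and $q$ are divided by their greatest common divisor.

Suppose that $p$ and $q$ are coprime, so that $r_\ell=1$. Define $g_0=0$, $g_1=1$, $h_0=1$, $h_1=0$, and
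$$g_{i+1}=a_ig_i+g_{i-1},\qquad h_{i+1}=a_ih_i+h_{i-1}.$$
Then $g_{i+1}/h_{i+1}$ is the continued fraction $[a_1;a_2,\dots,a_i]$, and $(h_{\ell+1},g_{\ell+1})=(p,q)$. Every sequence of positive integers $a_1,\dots,a_\ell$ with $a_\ell\ge2$ arises in this way. The following classical facts are immediate by induction.

- **(E1)** $g_ip-h_iq=(-1)^{i-1}r_i$ and $\gcd(g_i,h_i)=1$.
- **(E2)** $g_{i+1}r_i+g_ir_{i+1}=q$.
- **(E3)** The $r_i$ are non-increasing and the $g_i$ are non-decreasing. Moreover $a_ir_i\le r_{i-1}$, $a_ig_i\le g_{i+1}$, $r_{i+2}\le r_i/2$, and $g_{i+2}\ge2g_i$.

### 3.2 Submodularity

A function $F$ on a product of finite chains is *submodular* if
$$F(x\wedge y)+F(x\vee y)\le F(x)+F(y)$$
for all $x,y$, where $\wedge$ and $\vee$ are the componentwise minimum and maximum.

**Theorem 3.1** (Iwata–Fleischer–Fujishige [9], Schrijver [12, Section 6])**.** *A rational-valued submodular function on a product of finite chains can be minimised with a number of evaluations that is polynomial in the sum of the lengths of the chains. The remaining work is polynomial in this sum and in the encoding length of the values.*

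The next lemma is an instance of the fact that partial minimisation preserves submodularity [14].

**Lemma 3.2.** *Let $\Psi$ be submodular on a box $X\subseteq\mathbb Z^V$ and let $W\subseteq V$. For each $v\in W$, let $I_{v,1}<I_{v,2}<\dots<I_{v,K_v}$ be disjoint non-empty intervals in the range of $x_v$. Then*
$$F(\iota)=\min\{\Psi(x)\mid x\in X,\ x_v\in I_{v,\iota_v}\text{ for all }v\in W\}$$
*is submodular on $\prod_{v\in W}\{1,\dots,K_v\}$.*

*Proof.* Let $x$ and $y$ attain $F(\iota)$ and $F(\iota')$. Then $x\wedge y$ is admissible for $\iota\wedge\iota'$, and $x\vee y$ is admissible for $\iota\vee\iota'$. Apply the submodularity of $\Psi$ to $x$ and $y$. ∎

### 3.3 Penalised Instances

Theorem 3.1 needs finite values, so we move the inequalities into the objective function.

**Definition 3.3.** A *penalised instance* is an instance together with a number $M\ge0$ and, for each inequality $e$, a choice of one of its two variables as the *head* of $e$. The capacity of the head must not exceed that of the other variable. The *violation* $\operatorname{viol}_e(x)$ is the least absolute value of an integer that can be added to the head so that $e$ holds, bounds being ignored. The task is to minimise
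$$\Psi(x)=c^\top x+M\sum_e\operatorname{viol}_e(x)\qquad\text{over }x\in X.$$

Explicitly, if $e$ is $\kappa_vx_v-\kappa_ux_u\ge b$, and $t^+$ denotes $\max(t,0)$, then $\operatorname{viol}_e(x)$ equals
$$\Big(\Big\lceil\frac{\kappa_ux_u+b}{\kappa_v}\Big\rceil-x_v\Big)^+\quad\text{or}\quad\Big(x_u-\Big\lfloor\frac{\kappa_vx_v-b}{\kappa_u}\Big\rfloor\Big)^+,$$
according to whether the head is $v$ or $u$. Both expressions have the form $(\varphi(x_u)-\psi(x_v))^+$ with $\varphi$ and $\psi$ non-decreasing. The function $(\alpha,\beta)\mapsto(\alpha-\beta)^+$ is submodular, and non-decreasing maps commute with minimum and maximum. Hence $\Psi$ is submodular.

Take $M=1+\sum_v|c_v|(U_v-L_v)$. Violations are integers, so if the original instance has a solution, then the minimisers of $\Psi$ are exactly its optimal solutions. It therefore suffices to solve penalised instances.

### 3.4 Proximity

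The following bound is proved by a standard shifting argument; compare [4, 7].

**Lemma 3.4.** *Let $\Lambda$ be a common multiple of the capacities of a penalised instance. One can compute in polynomial time a point $\bar x\in\mathbb Q^V$ such that some minimiser $x$ of $\Psi$ satisfies $\kappa_v|x_v-\bar x_v|\le(n+m)\Lambda$ for all $v\in V$.*

*Proof.* We first write the minimisation of $\Psi$ as an integer program. For each inequality $e$, say $\kappa_vx_v-\kappa_ux_u\ge b$, introduce an unbounded variable $t_e$ with the capacity of the head.

- If the head is $v$, impose $t_e\ge x_v$ and $\kappa_vt_e-\kappa_ux_u\ge b$, and add the cost $M(t_e-x_v)$.
- If the head is $u$, impose $t_e\le x_u$ and $\kappa_vx_v-\kappa_ut_e\ge b$, and add the cost $M(x_u-t_e)$.

Minimising over the $t_e$ gives $\Psi$. The program has $n+m$ variables, and apart from bounds all its constraints have the form of Definition 2.1. For the rest of the proof, $x$ denotes the vector of all its variables and $c$ its cost vector.

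The linear relaxation is feasible and bounded below, and we compute an optimal solution $\bar x$ of it. Among the optimal integer solutions choose $x$ such that $\sum_v|\delta_v|$ is least, where $\delta_v=\kappa_v(x_v-\bar x_v)$.

Suppose that some $\delta_v$ exceeds $(n+m)\Lambda$. Then one of the $n+m$ intervals $(i\Lambda,(i+1)\Lambda]$, with $0\le i<n+m$, contains none of the numbers $\delta_u$. Let $S$ be the set of variables whose $\delta$-value lies above this interval. Then $S\neq\emptyset$, and
$$\delta_v>\Lambda,\qquad \delta_v-\delta_u>\Lambda\qquad\text{for all }v\in S,\ u\notin S.$$
Let $d$ be the integer vector with $d_v=\Lambda/\kappa_v$ on $S$ and $d_v=0$ elsewhere.

Both $x-d$ and $\bar x+d$ lie componentwise between $x$ and $\bar x$, so they satisfy the bounds. Consider a constraint $\kappa_vx_v-\kappa_ux_u\ge b$. Its slack at $x$ minus its slack at $\bar x$ is $\delta_v-\delta_u$.

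- Passing from $x$ to $x-d$ lowers the slack only if $v\in S$ and $u\notin S$. It then drops by $\Lambda$, and the slack at $x$ exceeds $\Lambda$.
- Passing from $\bar x$ to $\bar x+d$ lowers the slack only if $u\in S$ and $v\notin S$. It then drops by $\Lambda$, and the slack at $\bar x$ exceeds $\Lambda$.

So both points are feasible. The optimality of $\bar x$ gives $c^\top d\ge0$. Hence $x-d$ is an optimal integer solution, which contradicts the choice of $x$. The case $\delta_v<-(n+m)\Lambda$ is symmetric. ∎

## 4 Tractability of Divisible Capacities

This section provides the base case for the next one.

**Theorem 4.1.** *Instances and penalised instances with capacities $C_1\mid C_2\mid\dots\mid C_k$ can be solved in time $N^{O(k)}$.*

*Proof.* We solve penalised instances by recursion on $k$. We may assume that the $C_i$ are distinct. Let $W$ be the set of variables of capacity $C_k$. Lemma 3.4, with $\Lambda=C_k$, leaves at most $2(n+m)+1$ candidate values for each $v\in W$. Let $F$ be the function of Lemma 3.2 whose intervals are these single values. Then $F$ is submodular and $\min F=\min\Psi$. By Theorem 3.1 it suffices to evaluate $F$ polynomially many times.

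If $k=1$, then evaluating $F$ means evaluating $\Psi$. Let $k>1$ and fix the values $x_v$ for $v\in W$. The costs of these variables, and the violations of inequalities between two of them, are now constants. We remove them. Next we replace each $v\in W$ by a variable of capacity $C_{k-1}$ whose two bounds both equal $(C_k/C_{k-1})x_v$. Every remaining inequality has its head outside $W$, so its violation is unchanged. We obtain a penalised instance with $k-1$ capacities, which we solve recursively.

The numbers of variables and inequalities never increase, and neither do the quantities $\kappa_v\max(|L_v|,|U_v|)$. So there is one polynomial in $N$ that bounds the size of every instance in the recursion. The recursion has depth $k$ and polynomial branching. ∎

By Example 2.2, the theorem also applies in the presence of continuous variables.

## 5 Tractability of Two Capacities of Bounded Euclidean Length

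We now prove our main algorithmic result.

**Theorem 5.1.** *Instances with two capacities of Euclidean length $\ell$ can be solved in time $N^{O(\ell)}$. In particular, the problem is in P for every fixed $\ell$.*

We may assume that the capacities $p\le q$ are coprime: divide all inequalities by $\gcd(p,q)$ and round the right-hand sides up. If $\ell=1$, then $p\mid q$ and Theorem 4.1 applies. So let $\ell\ge2$, and put
$$p'=h_\ell,\qquad q'=g_\ell,\qquad \varepsilon=p'q-pq'.$$
By (E1) we have $\varepsilon=\pm1$. Furthermore $1\le p'\le p$ and $p'\le q'\le q$. Since $q'/p'=[a_1;a_2,\dots,a_{\ell-1}]$, the coprime pair $(p',q')$ has Euclidean length at most $\ell-1$.

**Lemma 5.2.** *For all integers $x,z,b$ and all $s\in\{1,-1\}$,*
$$s(px-qz)\ge b\quad\Longleftrightarrow\quad s(p'x-q'z)\ge\Big\lceil\frac{p'b+s\varepsilon z}{p}\Big\rceil .$$

*Proof.* From $p'q=pq'+\varepsilon$ we get
$$p'\cdot s(px-qz)=p\cdot s(p'x-q'z)-s\varepsilon z.$$
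So the inequality on the left is equivalent to $p\cdot s(p'x-q'z)\ge p'b+s\varepsilon z$. Divide by $p$, and use that $s(p'x-q'z)$ is an integer. ∎

The new right-hand side does not depend on $x$, and it changes only once in every $p$ consecutive values of $z$. This matches the range that proximity leaves for $z$.

**Lemma 5.3.** *Consider a penalised instance with capacities $p$ and $q$, and let $W$ be the set of variables of capacity $q$. One can compute in polynomial time, for each $v\in W$, at most $2m(n+m)+1$ disjoint non-empty intervals $I_{v,1}<I_{v,2}<\cdots$ in the range of $x_v$, with the following properties.*

1. *Some minimiser $x$ of $\Psi$ satisfies $x_v\in\bigcup_jI_{v,j}$ for all $v\in W$.*
2. *For every choice of one interval for each $v\in W$, the restriction of $\Psi$ to these intervals is the objective function of a penalised instance with capacities $p'$ and $q'$. This instance has $n$ variables and $m$ inequalities, and is computable in polynomial time.*

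*Proof.* Apply Lemma 3.4 with $\Lambda=pq$. For $v\in W$, let $J_v$ be the set of integers $z\in[L_v,U_v]$ with $|z-\bar x_v|\le(n+m)p$. Some minimiser has $x_v\in J_v$ for all $v\in W$.

An inequality between $v\in W$ and $u\notin W$ has the form $s(px_u-qx_v)\ge b$. The monotone function
$$z\mapsto\lceil(p'b+s\varepsilon z)/p\rceil$$
changes its value at most $2(n+m)$ times on $J_v$, and the places where it does so are easy to compute. Cut $J_v$ at these places, for all such inequalities that involve $v$. This gives the intervals, and property 1 holds.

Now fix one interval for each $v\in W$, and use it as the new range of $x_v$. Change the capacities $p$ and $q$ to $p'$ and $q'$. Keep the costs, the number $M$, and the heads.

An inequality $\kappa x_v-\kappa x_u\ge b$ between two variables of equal capacity is replaced by $\kappa'x_v-\kappa'x_u\ge\kappa'\lceil b/\kappa\rceil$, where $\kappa'$ is the new capacity. The two are equivalent over $\mathbb Z$, so they have the same violation.

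An inequality $s(px_u-qx_v)\ge b$ is replaced by $s(p'x_u-q'x_v)\ge b'$, where $b'$ is the constant value of the function above on the chosen interval. Its head is $u$, because $p<q$. By Lemma 5.2, for $x_v$ in the chosen interval, the old and the new inequality are satisfied by exactly the same integers $x_u$. So the violation is again unchanged. Since $p'\le q'$, the heads remain admissible. ∎

*Proof of Theorem 5.1.* We solve penalised instances by recursion on $\ell$, with Theorem 4.1 as the base case. For $\ell\ge2$, compute the intervals of Lemma 5.3, and let $F$ be the corresponding function of Lemma 3.2. Then $F$ is submodular, and $\min F=\min\Psi$ by property 1. By property 2, each value of $F$ is obtained from one recursive call with smaller Euclidean length. By Theorem 3.1, polynomially many calls suffice to find a minimiser of $F$. The call for that minimiser returns a minimiser of $\Psi$.

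It remains to bound the numbers. Let $B$ be the largest absolute value of a bound in the original instance. Ranges only shrink and capacities do not increase. In each round, the absolute value of a right-hand side grows by at most $B+q+1$. As $\ell=O(\log q)$, one polynomial in $N$ bounds the size of every instance in the recursion. The recursion has depth $O(\ell)$ and polynomial branching. ∎

### 5.1 Why Intervals?

After Lemma 3.4, a variable of capacity $q$ still has about $2(n+m)p$ candidate values. Giving all of them to Theorem 3.1 would yield only a pseudo-polynomial algorithm, like that of [6]. Grouping them into intervals makes the domain polynomial, but each evaluation of $F$ is then an optimisation problem of its own. The next section shows that the resulting growth of the exponent cannot be avoided, assuming ETH.

## 6 Limits of Tractability

Let $\operatorname{vc}(H)$ denote the minimum size of a vertex cover of a graph $H$. Our graphs have no isolated vertices, and $\mu\geq1$ denotes the number of their edges. We prove three results.

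**Theorem 6.1.** *Given a graph $H$ and any pair $(p,q)$ of Euclidean length at least $16\mu+9$, one can compute in polynomial time an instance with capacities $p$ and $q$ whose optimal value is $\operatorname{vc}(H)-\mu$. In particular, the dual network problem with two capacities is NP-hard, even if they are consecutive Fibonacci numbers.*

**Theorem 6.2.** *Assume ETH. There is a $\delta>0$ such that, for every sufficiently large fixed $\ell$, neither of the following can be solved in time $O(N^{\delta\ell})$:*

1. *instances with two capacities of Euclidean length $\ell$;*
2. *instances whose capacities form a divisibility chain of length $\ell$.*

**Theorem 6.3.** *The feasibility problem with three capacities is NP-complete.*

For Theorem 6.2 we use the following consequence of the sparsification lemma.

**Theorem 6.4** (Impagliazzo–Paturi–Zane [8])**.** *Assuming ETH, there is an $\eta>0$ such that $\operatorname{vc}(H)$ cannot be computed in time $O(2^{\eta\mu})$.*

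### 6.1 Ladders

We first give the reduction for an auxiliary problem without capacities. Fix positive integers $k$, $D$, $\gamma_1,\dots,\gamma_k$ and $\Gamma_1\le\dots\le\Gamma_k$. Put $R_j=1+D(\gamma_1+\dots+\gamma_j)$, so that $R_0=1$, and assume that
$$R_{j-1}\le\gamma_j\quad\text{and}\quad R_j\le\Gamma_j\qquad(1\le j\le k).\tag{1}$$

**Definition 6.5.** A *ladder program* minimises a linear function of integer variables in $[0,2\Gamma_k]$, subject to difference constraints $x-x'\ge b$ and to the following two kinds of constraints.

- The *ladder*: there are variables $y_1,\dots,y_{k+1}$ with $y_{k+1}=0$ and $y_j-y_{j+1}\in\{0,\gamma_j,2\gamma_j,\dots,D\gamma_j\}$ for $1\le j\le k$.
- Any number of *switches* $\sigma-y_{j+1}\in\{0,\Gamma_j\}$, where $1\le j\le k$ and each switch has its own variable $\sigma$.

**Lemma 6.6.** *Let $D=2^{\lceil\mu/k\rceil}-1$. From $H$ one can compute, in time polynomial in $\mu$, $k$, $D$ and $\log\Gamma_k$, a ladder program with optimal value $\operatorname{vc}(H)-\mu$.*

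*Proof.* Split the edges of $H$ into $k$ groups of size at most $\lceil\mu/k\rceil$. Write $y_j-y_{j+1}=d_j\gamma_j$. The binary digits of $d_j\in\{0,\dots,D\}$ select one endpoint of each edge in group $j$, and every selection occurs. Let $n_{j,v}(d_j)$ be the number of edges in group $j$ for which the vertex $v$ is selected.

For each vertex $v$, introduce a variable $u_v$ with $0\le u_v-y_1\le1$, and write $Y_v=u_v-y_1$. Consider
$$\Phi=\sum_vY_v-\sum_{j,v}n_{j,v}(d_j)\,Y_v .$$
For a fixed $Y$, the minimum of $\Phi+\mu$ over all $d_j$ is the size of the set $\{v\mid Y_v=1\}$ plus the number of edges that it fails to cover. Hence $\min\Phi=\operatorname{vc}(H)-\mu$. We have to express $\Phi$ by a linear objective function.

By (1) we have $y_1-y_{j+1}=d_j\gamma_j+\rho$ with $0\le\rho\le\gamma_j-1$. Thus, for $1\le i\le D$,
$$(u_v-y_{j+1}-i\gamma_j)^+-(y_1-y_{j+1}-i\gamma_j)^+=\begin{cases}Y_v&\text{if }d_j\ge i,\\0&\text{otherwise.}\end{cases}$$
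Moreover,
$$n_{j,v}(d_j)=n_{j,v}(0)+\sum_{1\le i\le d_j}\big(n_{j,v}(i)-n_{j,v}(i-1)\big).$$
So $\Phi$ is a linear function plus $O(k\mu D)$ terms of the form $\alpha\,(\xi-\beta)^+$. Here $\alpha$ and $\beta$ are integers, $\beta\geq0$, and $\xi=x-y_{j+1}$, where $x$ is $y_1$ or some $u_v$. By (1), we always have $0\le\xi\le\Gamma_j$. We treat each term separately, using fresh variables.

If $\alpha>0$, introduce $t$ with $t\ge y_{j+1}$ and $t\ge x-\beta$, and use the cost $\alpha(t-y_{j+1})$. Its minimum over $t$ is $\alpha(\xi-\beta)^+$.

If $\alpha<0$, introduce a switch $\sigma-y_{j+1}\in\{0,\Gamma_j\}$ and a variable $t$ with $t\ge x$ and $t\ge\sigma$. Use the cost
$$|\alpha|\Big((t-x)-\frac{\Gamma_j-\beta}{\Gamma_j}(\sigma-y_{j+1})\Big).$$
For $\sigma=y_{j+1}$, the best choice is $t=x$ and the cost is $0$. For $\sigma=y_{j+1}+\Gamma_j$, the best choice is $t=\sigma$ and the cost is $|\alpha|(\beta-\xi)$. The minimum of the two is $\alpha(\xi-\beta)^+$.

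All values used above lie in $[0,2\Gamma_k]$. Minimising the total cost over the auxiliary variables therefore gives $\Phi$. ∎

### 6.2 Ladders from Two Capacities

Let $p<q$ be coprime, with the notation of Section 3.1. All variables of a ladder program will get capacity $p$, so its difference constraints are available after multiplication by $p$. To each variable $y$ of the ladder or of a switch we attach a *companion* $\hat y$ of capacity $q$. Bounds on $py-q\hat y$ are then inequalities in the sense of Definition 2.1.

**Lemma 6.7.** *Let $1\le i<\ell$, let $1\le D\le a_i$, let $0\le2\tau<r_{i+1}$, and put $s=(-1)^{i-1}$. Let $y,\hat y$ be integers with $|py-q\hat y|\le\tau$. For an integer $y'$, the following are equivalent.*

1. *$y'-y\in\{0,g_i,\dots,Dg_i\}$.*
2. *$0\le y'-y\le Dg_i$, and there is an integer $\hat y'$ with $-\tau\le s(py'-q\hat y')\le\tau+Dr_i$.*

*Proof.* If $y'=y+dg_i$ with $0\le d\le D$, take $\hat y'=\hat y+dh_i$. By (E1), we have $s(py'-q\hat y')=s(py-q\hat y)+dr_i$, which lies in the required range.

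Conversely, assume 2. Put $\Delta=y'-y$, $\hat\Delta=\hat y'-\hat y$ and $\theta=s(p\Delta-q\hat\Delta)$. Then
$$0\le\Delta\le Dg_i,\qquad -2\tau\le\theta\le Dr_i+2\tau .$$
By (E1),
$$\Delta r_i-g_i\theta=sq\,(g_i\hat\Delta-h_i\Delta).$$
The absolute value of the left-hand side is at most
$$Dg_ir_i+2\tau g_i<a_ig_ir_i+g_ir_{i+1}\le g_{i+1}r_i+g_ir_{i+1}=q,$$
by (E3) and (E2). Hence $g_i\hat\Delta=h_i\Delta$. Since $g_i$ and $h_i$ are coprime, $g_i$ divides $\Delta$. ∎

**Lemma 6.8.** *Suppose that $\ell\ge16k+9$ and that $D\le a_{16j}$ for $1\le j\le k$. Put $\gamma_j=g_{16j}$ and $\Gamma_j=g_{16j+8}$. Then (1) holds. Moreover, every ladder program with these parameters can be translated in polynomial time into an instance with capacities $p$ and $q$. The translation keeps the objective function, and the feasible points of the program are exactly the projections of the solutions of the instance.*

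*Proof.* By (E3), for $j\ge1$,
$$R_j\le1+\sum_{i=1}^jg_{16i+1}\le1+2g_{16j+1}\le g_{16j+5}.$$
Together with $R_0=1$, this gives (1).

Put $\tau_j=D\sum_{i=j}^kr_{16i}$, so that $\tau_{k+1}=0$. For $1\le j<k$, (E3) gives
$$\tau_{j+1}\le\sum_{i=j+1}^kr_{16i-1}\le2r_{16j+15}\le r_{16j+9}/4 .$$
Since $r_{16k+9}\ge1$, we conclude that
$$2\tau_{j+1}<r_{16j+9}\le r_{16j+1}\qquad(1\le j\le k).\tag{2}$$

Fix $y_{k+1}=\hat y_{k+1}=0$ by bounds. For $j=k,k-1,\dots,1$, link $(y_j,\hat y_j)$ to $(y_{j+1},\hat y_{j+1})$ by the inequalities in item 2 of Lemma 6.7, with $i=16j$ and $\tau=\tau_{j+1}$. These inequalities imply $|py_j-q\hat y_j|\le\tau_j$. So, by (2) and downward induction, the lemma applies at every step, and the inequalities express exactly the ladder.

For a switch $\sigma-y_{j+1}\in\{0,\Gamma_j\}$, link $(\sigma,\hat\sigma)$ to $(y_{j+1},\hat y_{j+1})$ in the same way, with $i=16j+8$, with $\tau=\tau_{j+1}$, and with $1$ in place of $D$. The lemma applies by (2).

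In all these inequalities $|py-q\hat y|\le q$. So the bounds $\pm(2\Gamma_k+1)$ on the remaining companions exclude nothing. ∎

### 6.3 Proofs of the Hardness Results

*Proof of Theorem 6.1.* We may divide $p$ and $q$ by their greatest common divisor, and multiply the inequalities by it at the end. Apply Lemmas 6.6 and 6.8 with $k=\mu$ and $D=1$. The condition $D\le a_{16j}$ holds for every pair. Consecutive Fibonacci numbers with $O(\mu)$ bits have the required Euclidean length. ∎

*Proof of Theorem 6.2.* For item 1, let $k=\lfloor(\ell-9)/16\rfloor$ and $D=2^{\lceil\mu/k\rceil}-1$. Let $(p,q)$ be the pair whose $\ell$ partial quotients all equal $D+1$, and apply Lemmas 6.6 and 6.8.

For item 2, let $k=\ell-1$ and $D=2^{\lceil\mu/k\rceil}-1$. Put $\gamma_j=(D+1)^{j-1}$ and $\Gamma_j=(D+1)^j$, so that (1) holds with equality. In the program of Lemma 6.6, confine $y_j$ to the multiples of $(D+1)^{j-1}$, and confine the variable of each switch at $y_{j+1}$ to the multiples of $\Gamma_j$. All other variables get capacity $1$. The ladder and the switches are then equivalent to the difference constraints
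$$0\le y_j-y_{j+1}\le D\gamma_j,\qquad 0\le\sigma-y_{j+1}\le\Gamma_j .$$
The capacities are $1,D+1,\dots,(D+1)^k$, a divisibility chain of length $\ell$.

In both cases $\ell\le40k$ for large $\ell$. For fixed $\ell$, the size of the instance and the time to construct it are $O((2^{\mu/k}\mu)^C)$, where $C$ is an absolute constant. Let $\eta$ be as in Theorem 6.4, put $\delta=\eta/(80C)$, and let $\ell$ be so large that $C/k\le\eta/2$. An algorithm with running time $O(N^{\delta\ell})$ would compute $\operatorname{vc}(H)$ in time $2^{\eta\mu/2}\mu^{O(1)}$, contradicting Theorem 6.4. ∎

*Proof of Theorem 6.3.* A solution is a certificate of polynomial size, so the problem is in NP. We reduce from Subset Sum. Let $w_1,\dots,w_k$ and the target $T$ be positive integers, and put
$$Q=1+\Big(T+\sum_jw_j\Big)\prod_jw_j .$$
Then $Q$ is coprime to every $w_j$, and it exceeds both $T$ and $\sum_jw_j$.

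Let $\ell=16k+9$. We choose $a_1,\dots,a_\ell\in\{2,\dots,Q+1\}$ one after the other so that
$$g_{i+1}\equiv\begin{cases}w_j&\text{if }i+1=16j\text{ with }1\le j\le k,\\1&\text{otherwise}\end{cases}\pmod Q .$$
This is possible because $g_{i+1}=a_ig_i+g_{i-1}$, and $g_i$ is invertible modulo $Q$ by induction, starting from $g_1=1$. The resulting pair $(p,q)=(h_{\ell+1},g_{\ell+1})$ has polynomial encoding length.

Use Lemma 6.8 with $D=1$ to express a ladder alone. The possible values of $y_1$ are then the sums $\sum_jd_jg_{16j}$ with $d\in\{0,1\}^k$. Add one variable $x$ of capacity $pQ$, with bounds $\pm\Gamma_k$, and impose
$$py_1-pQx=pT$$
as two inequalities. The instance has the three capacities $p$, $q$ and $pQ$. It is feasible if and only if $\sum_jd_jw_j\equiv T\pmod Q$ for some $d\in\{0,1\}^k$. Both sides lie in $[0,Q)$, so this congruence is an equality. ∎

## 7 Conclusion and Outlook

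We have determined the complexity of dual network problems with two capacities. They are solvable in polynomial time when the Euclidean length is bounded, and NP-hard in general. Under ETH, the best possible exponent is linear in the Euclidean length. The same holds for divisibility chains in terms of their length. For three or more capacities there is no polynomial-time feasibility test unless P = NP.

We have not settled the *feasibility* problem for two capacities of unbounded Euclidean length. The instances of Theorem 6.1 are always feasible, and their hardness comes from the objective function, whereas the proof of Theorem 6.3 uses its third capacity in an essential way. It would be interesting to know whether two capacities admit a polynomial-time feasibility test.

A second question is whether Theorem 5.1 remains true when continuous variables are added to two capacities neither of which divides the other. By Example 2.2 this introduces a third capacity, and Lemma 5.3 no longer applies. Finally, the algorithm of [15] for $\ell=1$ is strongly polynomial. We have not proved such a bound for $\ell\ge2$.
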